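% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\loadbold
\def\esg{$E_0$-semigroup}
\def\<{\left<}
\def\>{\right>}
\define\tr{\operatorname{trace}}
\magnification=\magstep 1

\topmatter
\title Absorbing states and Fock space dilations
\endtitle
\enddate
\keywords \esg s, absorbing states, minimal dilations,
completely positive maps
\endkeywords
\abstract
Arveson proved that every finite eigenvalue list belongs to an
absorbing state of some cocycle perturbation of any given $CAR/CCR$
flow, and he determined the indices for which the perturbation can
be minimal. We give a short, self-contained proof of the whole
theorem, including its converse part. One explicit generator on a
matrix algebra supplies the state, and its Dyson series supplies
both the dilation and the cocycle. No general dilation theorem,
index theory, classification theorem or stochastic calculus is used.
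\endabstract
\endtopmatter

\document

\subheading{Introduction}

Let $H$ be a separable Hilbert space. By an \esg\ on $\Cal B(H)$ we
mean a semigroup $\{\alpha_t:t\geq0\}$ of unital normal
$*$-endomorphisms whose orbits are weakly continuous. The basic
examples are the $CAR/CCR$ flows $\alpha^n$ of index
$n=1,2,\dots,\infty$, recalled in section 2. A {\it cocycle
perturbation} of $\alpha$ is a semigroup
$\beta_t(x)=U_t\alpha_t(x)U_t^*$, where $U$ is a strongly continuous
family of unitaries with $U_{s+t}=U_s\alpha_s(U_t)$. A normal state
$\omega$ is {\it absorbing} for $\beta$ if
$$
\lim_{t\to\infty}\|\rho\circ\beta_t-\omega\|=0
$$
for all normal states $\rho$. Its {\it eigenvalue list} consists of
the nonzero eigenvalues of its density operator, in decreasing order
and with multiplicity.

A projection $p$ is {\it increasing} if $\beta_t(p)\geq p$ for all
$t$. In that case $p=p\beta_t(p)$, so the {\it compression}
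$P_t(a)=p\beta_t(a)p$ of $\beta$ to $p\Cal B(H)p=\Cal B(pH)$
satisfies
$$
p\beta_t(x)p=P_t(pxp),\qquad x\in\Cal B(H). \tag{0.1}
$$
Thus $P$ is a semigroup of unital completely positive maps. Call an
operator
$$
w=\beta_{t_1}(a_1)\cdots\beta_{t_\ell}(a_\ell),
\qquad t_i\geq0,\quad a_i\in p\Cal B(H)p,\quad \ell\geq 0,
$$
a {\it monomial}, and let $N$ be the closed span of the vectors
$w\xi$, with $w$ a monomial and $\xi\in pH$. Then $\beta$ is
{\it minimal} over $p$ if $N=H$. (Remark 3.3 checks that this agrees
with the definition in \cite{2}.) Our subject is the main theorem of
\cite{3}.

\proclaim{Theorem A (Arveson)}
Let $\Lambda$ be a finite list $\lambda_1\geq\dots\geq\lambda_r>0$
with sum $1$.
\roster
\item"{(i)}"
For each $n=1,2,\dots,\infty$, some cocycle perturbation $\beta$ of
$\alpha^n$ has an absorbing state $\omega$ with eigenvalue list
$\Lambda$.
\item"{(ii)}"
When $n\leq r^2-1$, $\beta$ can be chosen minimal over the support
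projection of $\omega$.
\item"{(iii)}"
Let $r\geq2$. If an \esg\ has an absorbing state with eigenvalue
list $\Lambda$ and is minimal over the support projection of that
state, then it is conjugate to a cocycle perturbation of $\alpha^n$
for some $n$ with $1\leq n\leq r^2-1$.
\endroster
\endproclaim

\remark{Remarks}
The only earlier proof known to us is Arveson's, which he describes
in \cite{6, \S1.4} as ``very indirect''. It produces a semigroup on
$M_r(\Bbb C)$ from general criteria for invariance and purity,
treating tracial states separately, and dilates it by Bhat's theorem
\cite{8}. The dilation is then identified in three further steps:
its index is computed \cite{4,5}, it is shown to be completely
spatial \cite{5}, and the classification of completely spatial
\esg s \cite{1} is applied. Large indices need an additional tensor
product construction.

Here the dilation is built from the same tensor factors as
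$\alpha^n$, so there is nothing to identify: the cocycle is a product
of two given unitaries, for every $n$. Minimality comes from one
application of dominated convergence, and (iii) follows because a
minimal dilation is determined by its compression. Beyond elementary
operator theory, we use only the Kraus form $\sum_i b_i^*xb_i$ of a
completely positive map on matrices, the Dyson series of a matrix
exponential, and the description of Fock space that opens section 2.
\endremark

\remark{Remarks}
The contribution is the short route; most of the devices along it are
known. The operators $u_j\Omega^{-1/2}$ of section 1 are, up to
adjoints, those of \cite{3, Corollary 3.16}. That they preserve
$\Omega$ without any correction appears in the work of Baumgartner,
Narnhofer and Thirring \cite{7}, who credit Dietz, and who use one
such operator to make a given faithful nontracial state the unique
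stationary state. Our extra term $-ie$ covers the trace at the same
time. Identity (1.3) is Lindblad's \cite{16}, and we use it in the
manner of Frigerio \cite{12} and \cite{3, \S4}. Proposition 1.4 and
its proof are due to Gorini, Kossakowski and Sudarshan \cite{13}.

In section 2, the expansion over jump times goes back to Davies
\cite{11}, the inductive limit is that of Bhat and Skeide \cite{10},
and the formula for the cocycle is the one by which isomorphic product
systems give cocycle conjugacy \cite{1}. Linear independence as a
criterion for minimality is implicit in \cite{5}, and was established
for Hudson--Parthasarathy dilations by Bhat \cite{9}. Our proof of it
uses a Trotter product of the kind studied by Liebscher and Skeide
\cite{15}. Proposition 3.2 is the standard uniqueness argument
\cite{8}. None of these results is assumed below.
\endremark

\subheading{1. Generators and invariant states}

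This section contains the linear algebra. Put $H_0=\Bbb C^r$ and
$M=\Cal B(H_0)$. We consider maps on $M$ of the form
$$
L(x)=\sum_{j=1}^m v_j^*xv_j+k^*x+xk,
\qquad\text{where}\quad \sum_{j=1}^m v_j^*v_j+k^*+k=0, \tag{1.1}
$$
with $k,v_1,\dots,v_m\in M$.

\proclaim{Proposition 1.2}
For every faithful state $\omega_0$ of $M$ and every integer $m\geq1$
there is a map (1.1) such that
$$
\lim_{t\to\infty}e^{tL}(x)=\omega_0(x)\bold 1,\qquad x\in M.
$$
If $m\leq r^2-1$, then $\bold 1,v_1,\dots,v_m$ can be taken linearly
independent.
\endproclaim

\demo{proof}
Choose an orthonormal basis that diagonalizes the density matrix
$\Omega$ of $\omega_0$. Let $e$ be the projection onto the first basis
vector, let $u_1$ be the cyclic shift of the basis, and let
$u_2,\dots,u_m$ be any unitaries. Set
$$
v_j=u_j\Omega^{-1/2},\qquad k=-\frac m2\,\Omega^{-1}-ie.
$$
If $m\leq r^2-1$ then $r\geq2$, so $\Omega^{1/2}$ and $u_1$ are
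linearly independent. Since the unitaries span $M$, we can then choose
$u_2,\dots,u_m$ so that $\Omega^{1/2},u_1,\dots,u_m$ are independent,
and hence so are $\bold 1,v_1,\dots,v_m$.

The condition in (1.1) holds because $v_j^*v_j=\Omega^{-1}$. Also
$\omega_0\circ L=0$, because
$\sum_jv_j\Omega v_j^*+\Omega k^*+k\Omega=m\bold 1-m\bold 1=0$.
Thus $L$ annihilates $\bold 1$ and leaves $\ker\omega_0$ invariant,
and we need its eigenvalues on $\ker\omega_0$ to have negative real
part. So it suffices to prove that if $L(x)=zx$ with $x\neq0$ and
$\operatorname{Re}z\geq0$, then $x$ is a scalar.

Expanding both sides with (1.1) gives
$$
L(x^*x)-x^*L(x)-L(x)^*x=\sum_j[v_j,x]^*[v_j,x]. \tag{1.3}
$$
The value of $\omega_0$ on the left side is
$-2\operatorname{Re}z\cdot\omega_0(x^*x)\leq0$, so by faithfulness $x$
commutes with every $v_j$. So does $x^*$, since $L(x^*)=\bar zx^*$.
Hence $x$ commutes with $v_1^*v_1=\Omega^{-1}$ and with
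$v_1\Omega^{1/2}=u_1$, and the equation $L(x)=zx$ becomes
$i[e,x]=zx$. As the unitary $u_1$ has distinct eigenvalues, $x$ is
normal, and therefore
$$
z\tr(x^*x)=i\tr(x^*[e,x])=i\tr(e[x,x^*])=0.
$$
So $z=0$ and $x$ commutes with $e$. Since $e$ and $u_1$ generate $M$,
$x$ is a scalar.\qed
\enddemo

The next fact is needed only for part (iii) of Theorem A.

\proclaim{Proposition 1.4}
Every continuous semigroup $P$ of unital completely positive maps on
$M$ has a generator of the form (1.1) with $\bold 1,v_1,\dots,v_m$
linearly independent. In particular $0\leq m\leq r^2-1$.
\endproclaim

\demo{proof}
Fix a basis $y_0=\bold 1,y_1,\dots,y_{r^2-1}$ of $M$. The maps
$x\mapsto y_a^*xy_b$ are a basis for the linear maps on $M$, so
$P_t(x)=e^{tL}(x)=\sum_{a,b}c_{ab}(t)y_a^*xy_b$ for a smooth matrix
function $c(t)$, which is positive semidefinite by the Kraus form.
Only the entry $c_{00}$ is nonzero at $t=0$. Hence $c'(0)$ is
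self-adjoint and its block $a,b\geq1$ is positive semidefinite. Write
that block as $\sum_{j=1}^m\bar\gamma_{ja}\gamma_{jb}$, where $\gamma$
has linearly independent rows, and take
$$
v_j=\sum_{b\geq1}\gamma_{jb}y_b,\qquad
k=\frac12c_{00}'(0)\bold 1+\sum_{b\geq1}c_{0b}'(0)y_b.
$$
The condition in (1.1) is just $L(\bold 1)=0$.\qed
\enddemo

\subheading{2. Dilations and perturbations}

We now turn a map (1.1) into a cocycle perturbation of $\alpha^n$,
using Guichardet's picture of Fock space \cite{14}.

Fix $n\in\{1,2,\dots,\infty\}$. For $0\leq t\leq\infty$ let $\Gamma_t$
be the set of finite configurations
$$
\sigma=((s_1,j_1),\dots,(s_\ell,j_\ell)),
\qquad 0\leq s_1<\dots<s_\ell<t,
$$
with integer labels $1\leq j_i\leq n$, and write $|\sigma|=\ell$. We
use Lebesgue measure in the times and counting measure in the labels,
and give the empty configuration mass $1$. Then $F_t=L^2(\Gamma_t)$ is
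the symmetric Fock space over $L^2([0,t);\Bbb C^n)$, where
$\Bbb C^\infty$ means $\ell^2$. The exponential vectors
$\sigma\mapsto\prod_ig_{j_i}(s_i)$ of step functions $g$ span a dense
subspace of it.

For $s<\infty$, $\sigma\in\Gamma_s$ and $\tau\in\Gamma_t$, let
$\sigma\tau$ consist of $\sigma$ followed by the translate of $\tau$
by $s$. This operation is associative and identifies the measure
spaces $\Gamma_s\times\Gamma_t$ and $\Gamma_{s+t}$. Accordingly we
identify $F_s\otimes F_t=F_{s+t}$ for finite $s,t$, and for
$F=F_\infty$ we have unitaries $Z_t:F_t\otimes F\to F$ with
$Z_{s+t}=Z_s(\bold 1\otimes Z_t)$. The $CAR/CCR$ flow of index $n$ is
$$
\alpha^n_t(x)=Z_t(\bold 1\otimes x)Z_t^*,\qquad x\in\Cal B(F).
$$

Let $L$ be as in (1.1) with $m\leq n$, and put $v_j=0$ for $j>m$. For
finite $t$ define $A_t:\Gamma_t\to M$ by $A_t(\emptyset)=e^{tk}$ and
$$
A_t(\sigma)=e^{(t-s_\ell)k}v_{j_\ell}\cdots
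v_{j_2}e^{(s_2-s_1)k}v_{j_1}e^{s_1k}.
$$
Then
$$
A_{s+t}(\sigma\tau)=A_t(\tau)A_s(\sigma),\qquad
\int_{\Gamma_t}A_t(\sigma)^*xA_t(\sigma)\,d\sigma=e^{tL}(x).
\tag{2.1}
$$
The first formula is immediate. The second is the Dyson series for
$e^{tL}$, with $L$ regarded as a perturbation of $x\mapsto k^*x+xk$.

Put $H_t=F_t\otimes H_0=L^2(\Gamma_t;H_0)$ and define
$V_t:H_0\to H_t$ by $(V_t\xi)(\sigma)=A_t(\sigma)\xi$. By (2.1), $V_t$
is an isometry and $V_{s+t}=(\bold 1_{F_s}\otimes V_t)V_s$. So the
isometries $\bold 1_{F_s}\otimes V_t:H_s\to H_{s+t}$ are compatible.
We regard them as inclusions, and let $H$ be the completion of
$\bigcup_tH_t$. It is separable and infinite dimensional.

The inclusions act only on the last tensor factor, so they respect the
identifications $F_t\otimes H_s=H_{t+s}$. Letting $s\to\infty$ we
obtain unitaries $W_t:F_t\otimes H\to H$ with
$W_{s+t}=W_s(\bold 1\otimes W_t)$. Define
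$$
\beta_t(x)=W_t(\bold 1\otimes x)W_t^*,\qquad x\in\Cal B(H), \tag{2.2}
$$
and let $p$ be the projection of $H$ onto $H_0$, so that
$M=p\Cal B(H)p$.

\proclaim{Proposition 2.3}
$\beta$ is an \esg\ conjugate to a cocycle perturbation of $\alpha^n$.
The projections $\beta_t(p)$ increase from $p$ to $\bold 1$, and the
compression of $\beta$ to $M$ is $e^{tL}$.
\endproclaim

\demo{proof}
The range of $\beta_t(p)$ is $H_t$, on which $\beta_t(a)$ acts as
$\bold 1\otimes a$ for $a\in M$. Hence
$p\beta_t(a)p=V_t^*(\bold 1\otimes a)V_t=e^{tL}(a)$, and the second
sentence is proved.

Identify $H$ with $F$ by an arbitrary unitary, and put
$$
U_t=W_tZ_t^*.
$$
Then $\beta_t(x)=U_t\alpha^n_t(x)U_t^*$ and
$$
U_{s+t}=W_s(\bold 1\otimes U_t)Z_s^*=U_s\alpha^n_s(U_t). \tag{2.4}
$$

Only the continuity of $U$ remains. Let $\delta_t\in F_t$ be the
indicator of the empty configuration, and consider the semigroups of
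isometries $S_t\zeta=W_t(\delta_t\otimes\zeta)$ and
$T_t\zeta=Z_t(\delta_t\otimes\zeta)$. By (2.4),
$U_t=S_{b-t}^*U_bT_{b-t}$ for $0\leq t\leq b$. So if $S$ and $T$ are
strongly continuous, then the unitaries $U_t$ are weakly, hence
strongly, continuous.

Now $T_t$ is translation by $t$, which is strongly continuous. For
$S$, it is enough to show that $S_t\zeta\to\zeta$ as $t\to0$ when
$\zeta\in H_s$. Compare the two vectors in $H_{s+t}$, extending
functions by zero to $\Gamma_\infty$. The vector $S_t\zeta$ is the
translate of the function $\zeta$ by $t$. The vector $\zeta$ is
represented by $(\bold 1\otimes V_t)\zeta$, which has norm $\|\zeta\|$
and equals $e^{tk}\zeta$ on $\Gamma_s$. Both functions therefore tend
to $\zeta$ in $L^2(\Gamma_\infty;H_0)$, and their difference tends to
$0$.\qed
\enddemo

\subheading{3. Minimality}

Two facts about minimality are needed: a sufficient condition for the
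semigroup just constructed, and uniqueness.

\proclaim{Proposition 3.1}
If $m=n$ and $\bold 1,v_1,\dots,v_n$ are linearly independent, then
the semigroup (2.2) is minimal over $p$.
\endproclaim

\demo{proof}
With $N$ as in the introduction, consider the closed subspaces
$$
G_t=\{f\in F_t: W_t(f\otimes N)\subseteq N\}.
$$
They satisfy $G_s\otimes G_t\subseteq G_{s+t}$. We show that
$G_t=F_t$. Then $N$ contains $W_t(F_t\otimes H_0)=H_t$ for every $t$,
so that $N=H$.

First, $G_t$ contains $f=\phi\circ A_t$ for every linear functional
$\phi$ on $M$. We may assume $\phi(x)=\<x\xi,\eta\>$ with
$\xi,\eta\in H_0$. Given $\zeta\in H_0$, let $a\in M$ be the operator
$\theta\mapsto\<\theta,\eta\>\zeta$. Then
$f\otimes\zeta=(\bold 1\otimes a)V_t\xi$, that is,
$W_t(f\otimes\zeta)=\beta_t(a)\xi$. So for every monomial $w$,
$$
W_t(f\otimes w\zeta)=\beta_t(w)\beta_t(a)\xi\in N.
$$

Now let $c\in\Bbb C^n$. By linear independence there is a $\phi$ with
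$\phi(\bold 1)=1$ and $\phi(v_j)=c_j$ for all $j$. The functions
$$
f_d=(\phi\circ A_{t/d})^{\otimes d},\qquad d=1,2,\dots,
$$
belong to $G_t$. Fix $\sigma\in\Gamma_t$ and cut $[0,t)$ into $d$
equal intervals. For large $d$ each interval holds at most one point
of $\sigma$. Each of the $d-|\sigma|$ empty intervals contributes the
factor $\phi(e^{tk/d})=1+t\phi(k)/d+O(d^{-2})$ to $f_d(\sigma)$, and
an interval holding a point with label $j$ contributes a factor that
tends to $c_j$. Hence
$$
\lim_{d\to\infty}f_d(\sigma)=e^{t\phi(k)}c_{j_1}\cdots c_{j_\ell}.
$$
With $C=\|\phi\|\max(\|k\|,\|v_1\|,\dots,\|v_n\|)$, the relations
$\phi(\bold 1)=1\leq\|\phi\|$ give
$|\phi(A_h(\tau))|\leq e^{Ch}C^{|\tau|}$ for all $h$ and $\tau$. So
$|f_d(\sigma)|\leq e^{Ct}C^{|\sigma|}$. This bound is square
integrable, since $\int_{\Gamma_t}C^{2|\sigma|}d\sigma=e^{ntC^2}$, and
so the convergence holds in $F_t$.

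Thus $G_t$ contains the exponential vector of every constant function.
Taking tensor products, it contains that of every step function, and
$G_t=F_t$.\qed
\enddemo

\proclaim{Proposition 3.2}
Let $\beta$, $\beta'$ be \esg s on $\Cal B(H)$, $\Cal B(H')$ that are
minimal over increasing projections $p$, $p'$. If their compressions
agree under a unitary identification of $pH$ with $p'H'$, then $\beta$
and $\beta'$ are conjugate.
\endproclaim

\demo{proof}
If $s$ is the least time occurring in a nonempty monomial $w$, then
$w=\beta_s(w_1aw_2)$ with $a=pap$ and shorter monomials $w_1,w_2$. By
(0.1),
$$
pwp=P_s(pw_1p\cdot a\cdot pw_2p).
$$
By induction the operators $pwp$ are determined by $P$, and hence so
are the inner products $\<w_1\xi,w_2\eta\>=\<pw_2^*w_1p\,\xi,\eta\>$
for $\xi,\eta\in pH$. Write $w'$ for the monomial formed like $w$ from
$\beta'$. Then $w\xi\mapsto w'\xi$ extends to a unitary $R:H\to H'$
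with $RwR^*=w'$, and so $R\beta_t(x)R^*=\beta'_t(RxR^*)$ whenever $x$
is a monomial.

The monomials $w_1aw_2^*$ with $a$ of rank one include all the
operators $\theta\mapsto\<\theta,w_2\eta\>w_1\xi$. These span a
weak$^*$-dense subspace of $\Cal B(N)=\Cal B(H)$, so by normality the
equation holds for all $x$.\qed
\enddemo

\remark{Remark 3.3}
In \cite{2}, $\beta$ is called minimal over $p$ if $\bold 1$ is the
only increasing projection $q\geq p$ whose compression is
multiplicative. Multiplicativity says that $qH$ is invariant under
every $*$-algebra $\beta_t(q\Cal B(H)q)$. The equivalence with $N=H$
is part of \cite{2, Theorem B}, and can be seen directly as follows.
The range of any such $q$ contains $N$, so it suffices to show that
the projection $q$ onto $N$ is one of them.

As above, $q\Cal B(H)q$ lies in the weak$^*$-closed span of the
monomials, so $\beta_t(q\Cal B(H)q)$ leaves $N$ invariant. Moreover,
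$\beta_t(q)$ dominates $p$ and commutes with each $\beta_s(a)$,
$a=pap$. For $s\geq t$ this is because $q$ commutes with
$\beta_{s-t}(a)$, and for $s<t$ it is because $\beta_{t-s}(q)\geq p$.
Hence the range of $\beta_t(q)$ contains $N$, and $q$ is increasing.
\endremark

\subheading{4. Application to absorbing states}

It remains to assemble the proof of Theorem A.

\demo{proof of (i) and (ii)}
Let $\omega_0$ be a state of $M=M_r(\Bbb C)$ with eigenvalue list
$\Lambda$. Take $L$ from Proposition 1.2, with $m=n$ if $n\leq r^2-1$
and $m=1$ otherwise, and form the semigroup $\beta$ of (2.2). The
state $\omega(x)=\omega_0(pxp)$ has support $p$ and eigenvalue list
$\Lambda$.

Let $\rho$ be a normal state with $\rho(\beta_s(p))=1$ for some $s$.
By (0.1) and Proposition 2.3,
$$
\rho(\beta_{s+t}(x))=\rho\circ\beta_s(p\beta_t(x)p)
=\rho\circ\beta_s(e^{tL}(pxp))\longrightarrow\omega(x)
$$
as $t\to\infty$, uniformly for $\|x\|\leq1$ because $M$ is finite
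dimensional. Since $\beta_s(p)\uparrow\bold 1$, such states $\rho$ are
norm dense among the normal states. So $\omega$ is absorbing.

If $n\leq r^2-1$, then $\beta$ is minimal over $p$ by Proposition 3.1.
All of these properties are preserved by conjugacy, and $\beta$ is
conjugate to a cocycle perturbation of $\alpha^n$ by Proposition
2.3.\qed
\enddemo

\demo{proof of (iii)}
Let $\beta'$ be the given semigroup, $\omega$ its absorbing state, and
$p'$ the support of $\omega$, which has rank $r$. An absorbing state
is invariant, so $\omega(\beta'_t(p'))=1$ and $p'$ is increasing.
Identify the range of $p'$ with $\Bbb C^r$. By Proposition 1.4 the
compression of $\beta'$ is $e^{tL}$, with $L$ as in (1.1),
$\bold 1,v_1,\dots,v_m$ linearly independent, and $m\leq r^2-1$.

If $m=0$, then $k^*=-k$ and every $e^{tL}$ is isometric. But $r\geq2$,
so there is a nonzero $a\in M$ with $\omega(a)=0$, and
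$e^{tL}(a)\to0$ because $\omega$ is absorbing. Hence $m\geq1$.

Form the semigroup $\beta$ of (2.2) from $L$, with $n=m$. By
Propositions 2.3 and 3.1 it is minimal over $p$, has compression
$e^{tL}$, and is conjugate to a cocycle perturbation of $\alpha^n$. By
Proposition 3.2, $\beta'$ is conjugate to $\beta$.\qed
\enddemo

\Refs

\ref\no 1\by Arveson, W.\paper Continuous analogues of Fock space
\jour Mem. Amer. Math. Soc.\vol 80\issue 409\yr 1989\endref

\ref\no 2\bysame\paper Minimal $E_0$-semigroups
\jour Fields Inst. Commun.\vol 13\yr 1997\pages 1--12
\finalinfo arXiv:funct-an/9512004\endref

\ref\no 3\bysame\paper Pure $E_0$-semigroups and absorbing states
\jour Comm. Math. Phys.\vol 187\yr 1997\pages 19--43
\finalinfo arXiv:funct-an/9705004\endref

\ref\no 4\bysame\paper The index of a quantum dynamical semigroup
\jour J. Funct. Anal.\vol 146\yr 1997\pages 557--588\endref

\ref\no 5\bysame\paper On the index and dilations of completely
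positive semigroups\jour Internat. J. Math.\vol 10\yr 1999
\pages 791--823\endref

\ref\no 6\bysame\paper Four lectures on noncommutative dynamics
\paperinfo arXiv:math/0207278\endref

\ref\no 7\by Baumgartner, B., Narnhofer, H. and Thirring, W.
\paper Analysis of quantum semigroups with GKS--Lindblad generators I.
Simple generators\jour J. Phys. A\vol 41\yr 2008
\finalinfo 065201, arXiv:0710.5385\endref

\ref\no 8\by Bhat, B. V. R.\paper An index theory for quantum
dynamical semigroups\jour Trans. Amer. Math. Soc.\vol 348\yr 1996
\pages 561--583\endref

\ref\no 9\bysame\paper Cocycles of CCR flows
\jour Mem. Amer. Math. Soc.\vol 149\issue 709\yr 2001\endref

\ref\no 10\by Bhat, B. V. R. and Skeide, M.\paper Tensor product
systems of Hilbert modules and dilations of completely positive
semigroups\jour Infin. Dimens. Anal. Quantum Probab. Relat. Top.
\vol 3\yr 2000\pages 519--575\endref

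\ref\no 11\by Davies, E. B.\book Quantum theory of open systems
\publ Academic Press\yr 1976\endref

\ref\no 12\by Frigerio, A.\paper Stationary states of quantum
dynamical semigroups\jour Comm. Math. Phys.\vol 63\yr 1978
\pages 269--276\endref

\ref\no 13\by Gorini, V., Kossakowski, A. and Sudarshan, E. C. G.
\paper Completely positive dynamical semigroups of $N$-level systems
\jour J. Math. Phys.\vol 17\yr 1976\pages 821--825\endref

\ref\no 14\by Guichardet, A.\book Symmetric Hilbert spaces and related
topics\bookinfo Lecture Notes in Math. 261\publ Springer\yr 1972\endref

\ref\no 15\by Liebscher, V. and Skeide, M.\paper Constructing units in
product systems\jour Proc. Amer. Math. Soc.\vol 136\yr 2008
\pages 989--997\finalinfo arXiv:math/0510677\endref

\ref\no 16\by Lindblad, G.\paper On the generators of quantum
dynamical semigroups\jour Comm. Math. Phys.\vol 48\yr 1976
\pages 119--130\endref

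\endRefs
\enddocument
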